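\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Isom}{Isom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bd}{\partial_{\infty}}
\newcommand{\bY}{\partial_{\infty}^{\max}Y}
\newcommand{\cY}{\overline{Y}^{\max}}
\newcommand{\Om}{\Omega^{\max}_{\Gamma}}
\newcommand{\La}{\Lambda^{\max}_{\Gamma}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Cocompact domains for actions on products of $\mathrm{CAT}(-1)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a group act properly discontinuously on a finite product of proper $\mathrm{CAT}(-1)$ spaces, preserving the factors and with no finite orbit in their ideal boundaries. We show that the horofunction boundary of the maximum metric contains a largest domain of proper discontinuity. An open subset of this boundary that compactifies the action exists if and only if the group is either cocompact or quasi-convex in every factor, and it is then unique. We also compactify the product of any finite family of quasi-convex actions on Gromov hyperbolic spaces, with no condition on their length spectra.
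\end{abstract}

\maketitle

\section{Introduction}

A discrete group of isometries of a proper $\CAT(-1)$ space $X$ splits the ideal boundary into the limit set and the domain of discontinuity \cite{Coornaert}. If the group is quasi-convex, adding this domain to $X$ makes the quotient compact \cite{Swenson}. The visual boundary of a product does not have these properties, and Garc\'ia and Porti replaced it with the horofunction boundary of the maximum metric. For the diagonal action of an infinite quasi-convex group on $X\times X$, they found a largest domain of discontinuity in this boundary and proved that it compactifies the action \cite[Thm.~1.1]{GP}. The cocompact case is due to Garc\'ia \cite{Garcia}.

For two different representations, a compactification is obtained in \cite[Prop.~1.2 and Thm.~1.3]{GP} when both are cocompact and have the same translation lengths. This leaves out, for instance, a surface group acting on $\mathbb H^2\times\mathbb H^2$ through two distinct points of Teichm\"uller space. In this article we consider general discrete actions, on any number of factors, and we decide which of them can be compactified.

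Let $X_1,\dots,X_n$ be unbounded proper geodesic spaces, and equip $Y=X_1\times\dots\times X_n$ with the maximum metric. Denote its horofunction boundary by $\bY$. Representations $\rho_i\colon\Gamma\to\Isom(X_i)$ define a product action of $\Gamma$ on $Y$. We say that an open invariant set $\Omega\subset\bY$ \emph{compactifies} the action if $\Gamma$ acts properly discontinuously and cocompactly on $Y\cup\Omega$. Our main result is the following.

\begin{theorem}\label{main}
Let $X_1,\dots,X_n$ be unbounded proper $\CAT(-1)$ spaces. Assume that the product action of $\Gamma$ on $Y$ is properly discontinuous, and that $\Gamma$ has no finite orbit in any $\bd X_i$. There is an open invariant set $\Om\subset\bY$ such that:
\begin{enumerate}[label=(\alph*)]
\item The action on $Y\cup\Om$ is properly discontinuous.
\item $\Om$ contains every open invariant subset of $\bY$ on which the action is properly discontinuous.
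\item $\Om$ compactifies the action if and only if either $\Gamma$ acts cocompactly on $Y$ or every $\rho_i$ is quasi-convex.
\item No other open subset of $\bY$ compactifies the action.
\end{enumerate}
\end{theorem}

The $\rho_i$ are not assumed to be discrete, nor $\Gamma$ to be finitely generated. Without the hypothesis on finite orbits, each of (b), (c) and (d) may fail, see Section~\ref{examples}.

A point of $\bY$ is a maximum of horofunctions on some of the factors, so it has a center in the ideal boundary of each of these factors. The complement $\La$ of $\Om$ is defined by a condition on the centers alone. For the diagonal actions of \cite{GP} it is the closure of the set of accumulation points of all orbits. In general it is larger, and this is what allows us to drop the condition on translation lengths. The construction only needs Gromov hyperbolicity, and for quasi-convex representations it gives:

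\begin{theorem}\label{qc}
Let $X_1,\dots,X_n$ be proper geodesic Gromov hyperbolic spaces. Let $\Gamma$ be an infinite hyperbolic group and $\rho_i\colon\Gamma\to\Isom(X_i)$ quasi-convex representations, with boundary maps $\iota_i\colon\bd\Gamma\to\bd X_i$.
\begin{enumerate}[label=(\alph*)]
\item $\La$ consists of the points whose centers are the images, under the maps $\iota_i$, of a single point of $\bd\Gamma$. Its complement $\Om$ compactifies the action.
\item If the $X_i$ are $\CAT(-1)$, then $\La$ is homeomorphic to the product of $\bd\Gamma$ and an $(n-1)$-simplex. If moreover $\Gamma$ is not virtually cyclic, or the $\rho_i$ have the same translation lengths, then $\Om$ is the largest open subset of $\bY$ on which the action is properly discontinuous.
\end{enumerate}
\end{theorem}

The two theorems of \cite{GP} quoted above are special cases with $n=2$. As long as we only ask about the set $\Om$, the converse also holds for hyperbolic spaces, and finite orbits can be allowed:

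\begin{theorem}\label{hyp}
Let $X_1,\dots,X_n$ be unbounded proper geodesic Gromov hyperbolic spaces. Assume that the product action of $\Gamma$ on $Y$ is properly discontinuous and that $\Gamma$ is not virtually abelian. Then statements (a) and (c) of Theorem~\ref{main} hold.
\end{theorem}

Virtually abelian groups have to be excluded here. Statement (b) of Theorem~\ref{main} is false for hyperbolic spaces, even for cocompact representations of a free group. We do not know whether (d) holds for all hyperbolic spaces in the absence of finite orbits.

\medskip

The closest results, besides \cite{GP}, concern symmetric spaces. Kapovich and Leeb \cite{KL} and Guichard, Kassel and Wienhard \cite{GKW} construct domains of proper discontinuity in the maximal and in generalized Satake compactifications, which are cocompact for Anosov groups. Davalo and Riestenberg \cite{DR} describe cocompact domains, for certain Anosov groups and polyhedral Finsler metrics, as the sets of horofunctions that are proper and bounded below on an orbit. For products of rank one symmetric spaces, Theorem~\ref{qc}(a) is thus a variant of known results. Our use of locally uniformly proper horofunctions and of Dirichlet domains in Subsection~\ref{domain} follows the approach of \cite{DR}.

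Kapovich and Leeb also prove a converse: a uniformly regular group is Anosov if it has a cocompact domain that is a union of small strata. In Theorem~\ref{main} there is no regularity assumption on the group, and the domain is an arbitrary open set. The existence of a largest domain contrasts with the case of higher rank flag manifolds, where it often fails, see \cite{KLP,CLSS}.

To prove Theorem~\ref{main}(b) we show that no point of $\La$ is wandering. The difficulty is that a group element shifts the horofunctions of the different factors by different amounts. We cancel these shifts using the fact that a horosphere $H$ is at the same signed distance from $fH$ as from $f^{-1}H$. For (c), we show that if $\Om$ compactifies the action and one of the $\rho_i$ is not properly discontinuous, then $\Om$ is empty.

\section{Preliminaries}

In this section $X$ is an unbounded proper geodesic Gromov hyperbolic space with a base point $o$. We write $|x|=d(x,o)$ and $(x|y)=\frac12(|x|+|y|-d(x,y))$. The Gromov compactification $\overline X=X\cup\bd X$ is compact and metrizable. The group $\Isom(X)$, with the compact-open topology, acts continuously on it. We use the following standard facts, see \cite[Ch.~III.H]{BH} and \cite{BS}.

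\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} Let $x_k,y_k\in X$ with $x_k\to\xi\in\bd X$. Then $y_k\to\xi$ if and only if $(x_k|y_k)\to\infty$. In particular $y_k\to\xi$ if $d(x_k,y_k)$ is bounded.
\item\label{H2} Let $g_k$ be isometries with $g_ko\to\xi\in\bd X$ and $g_k^{-1}o\to\eta$. If $z_k\to z$ in $\overline X$ and $z\neq\eta$, then $g_kz_k\to\xi$.
\item\label{H3} Quasi-geodesic rays with the same endpoint are at finite Hausdorff distance. So are quasi-geodesic lines with the same endpoints, with a bound that depends only on $X$ and on their constants.
\end{enumerate}

For $x\in X$ put $b_x(z)=d(x,z)-|x|=|z|-2(x|z)$. The closure $\widehat X$ of $\{b_x\mid x\in X\}$, for uniform convergence on compact sets, is the \emph{horofunction compactification}. We identify $x$ with $b_x$ and call the elements of $\widehat X\setminus X$ \emph{horofunctions}. Isometries act on $\widehat X$ by $(gb)(z)=b(g^{-1}z)-b(g^{-1}o)$. A geodesic ray converges in $\widehat X$, and its limit is its \emph{Busemann function}.

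The identity of $X$ extends to a continuous equivariant map $e\colon\widehat X\to\overline X$ \cite{WW}, and we call $e(b)$ the \emph{center} of $b$. The difference between $b(z)$ and $|z|-2(e(b)|z)$ is bounded by a constant that depends only on $X$. Hence:

\begin{enumerate}[label=(H\arabic*),start=4]
\item\label{H4} If $b_k\in\widehat X$, if $z_k\in X$ converges to $\xi\in\bd X$, and if $b_k(z_k)$ is bounded above, then $e(b_k)\to\xi$.
\item\label{H5} If $\sigma$ is a quasi-geodesic ray that converges to the center of a horofunction $b$, then $b(\sigma(t))+|\sigma(t)|$ is bounded. Two horofunctions with the same center differ by at most a constant that depends only on $X$.
\end{enumerate}

When $X$ is $\CAT(-1)$, the map $e$ is a homeomorphism \cite[Ch.~II.8]{BH}, and $\beta_\xi$ denotes the horofunction centered at $\xi$. In this case the Gromov product extends continuously to $\overline X\times\overline X$, and $(\xi|\eta)$ is finite for $\xi\ne\eta$ \cite[Prop.~3.4.2]{BS}.

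A representation $\Gamma\to\Isom(X)$ is \emph{quasi-convex} if the action is properly discontinuous and all geodesic segments with endpoints in $\Gamma o$ lie in a fixed bounded neighborhood of $\Gamma o$. Then $\Gamma$ is hyperbolic, and the orbit map is a quasi-isometric embedding that extends to an equivariant embedding $\iota\colon\bd\Gamma\to\bd X$ \cite{Swenson,BH}.

A point of a $\Gamma$-space is \emph{wandering} if it has a neighborhood $U$ such that $\gamma U\cap U\neq\emptyset$ for only finitely many $\gamma\in\Gamma$. The wandering points form an open set. If $\Gamma$ acts properly discontinuously on an open subset of a compact Hausdorff space, all points of that subset are wandering.

Finally, a group is not a finite union of cosets of subgroups of infinite index \cite{Neumann}. We use this in the following form.

\begin{lemma}[Neumann]\label{neumann}
If $\Gamma$ acts on a set without finite orbits and $F$ is a finite subset, then $uF\cap F=\emptyset$ for some $u\in\Gamma$.
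\end{lemma}

\section{The max compactification}

From now on $X_1,\dots,X_n$ are unbounded proper geodesic hyperbolic spaces with base points $o_i$. The product $Y$, with the metric $d(y,z)=\max_i d(y_i,z_i)$ and base point $o=(o_1,\dots,o_n)$, is proper and geodesic. We identify $y\in Y$ with the function $h_y(z)=d(y,z)-|y|$, and we define $\cY=Y\cup\bY$ and the action of isometries on it as we did for $\widehat X$. The elements of $\cY$ are $1$-Lipschitz functions that vanish at $o$, and $Y$ is open and dense in $\cY$. The following description extends the one given for two $\CAT(-1)$ factors in \cite[\S3]{GP}.

\begin{proposition}\label{coordinates}
Every $h\in\cY$ has an expression
\begin{equation}\label{max}
h(z)=\max_{i\in I(h)}\big(b_i(z_i)-c_i\big),\qquad I(h)=\{i\mid c_i<\infty\},
\end{equation}
with $c_i\in[0,\infty]$, $\min_ic_i=0$ and $b_i\in\widehat X_i$, of the following kind.
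\begin{enumerate}[label=(\roman*)]
\item If $h=h_y$, then $b_i=b_{y_i}$ and $c_i=|y|-|y_i|$.
\item If $h\in\bY$, then $b_i$ is a horofunction for every $i\in I(h)$.
\end{enumerate}
This expression is unique. The map $h\mapsto c_i(h)$ is continuous, and $h\mapsto b_i(h)$ is continuous where $c_i(h)<\infty$.
\end{proposition}

\begin{proof}
Formula \eqref{max} is immediate for $h_y$. Let $P$ be the closure of the set of tuples $(b_{y_i},|y|-|y_i|)_i$, $y\in Y$, in the compact space $\prod_i(\widehat X_i\times[0,\infty])$. The right-hand side of \eqref{max} depends continuously on a point of $P$, so it maps $P$ onto $\cY$. If a point of $P$ comes from a diverging sequence $y^k$, then $|y^k_i|\to\infty$ whenever $c_i<\infty$, so $b_i$ is a horofunction. This proves existence.

In both cases we have, for $x\in X_i$,
\[
\inf\{h(z)\mid z_i=x\}=b_i(x)-c_i,
\]
where the right-hand side is $-\infty$ if $c_i=\infty$. Indeed, in case (i) take $z_j=y_j$ for $j\neq i$, and in case (ii) use that the $b_j$ are unbounded below, by \ref{H5}. Thus $h$ determines $c_i$, and also $b_i$ when $c_i<\infty$. Continuity follows from this and the compactness of $P$.
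\end{proof}

For $i\in I(h)$ we call $\xi_i(h)=e(b_i(h))$ the $i$-th \emph{center} of $h$. If $y^k\to h\in\bY$ and $i\in I(h)$, then $y^k_i\to\xi_i(h)$. A product of isometries $\gamma$ satisfies $I(\gamma h)=I(h)$ and $\xi_i(\gamma h)=\gamma\xi_i(h)$.

Conversely, choose $c\in[0,\infty]^n$ with $\min_i c_i=0$, and a ray $\sigma_i$ from $o_i$ for each $i$ with $c_i<\infty$. For large $t$ define $y(t)\in Y$ by
\begin{equation}\label{path}
y_i(t)=\sigma_i(t-c_i)\ \text{ if } c_i<\infty,\qquad y_i(t)=o_i\ \text{ otherwise.}
\end{equation}
Then $|y(t)|=t$, and $y(t)$ converges to the function \eqref{max} in which $b_i$ is the Busemann function of $\sigma_i$.

When the factors are $\CAT(-1)$, it follows that $\bY$ is the join of the $\bd X_i$. The points with $I(h)=\{1,\dots,n\}$ are called \emph{regular}. We write $[\xi,t]$ for the regular point that agrees with $\max_i(\beta_{\xi_i}+t_i)$ up to an additive constant. This identifies the open set of regular points with $\prod_i\bd X_i\times\R^n/\R(1,\dots,1)$. In these coordinates
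\begin{equation}\label{action}
\gamma[\xi,t]=[\gamma\xi,\;t+\beta_\xi(\gamma^{-1}o)],\qquad\text{where }\beta_\xi(z)=(\beta_{\xi_i}(z_i))_i\in\R^n.
\end{equation}

\section{Product actions}

Let $\rho_i\colon\Gamma\to\Isom(X_i)$ be representations whose product action on $Y$ is properly discontinuous. We write $\gamma x$ for $\rho_i(\gamma)x$. In Subsection~\ref{domain} we define $\Om$ and give a criterion for cocompactness. In Subsection~\ref{largest} we prove maximality for $\CAT(-1)$ factors, and in Subsection~\ref{quasiconvex} we prove Theorem~\ref{qc}.

\subsection{The ideal domain $\Om$}\label{domain}

Let $S\subset\prod_i\overline X_i$ be the set of limits of sequences $\gamma_ko$, where the $\gamma_k\in\Gamma$ are pairwise distinct. It is compact and invariant. For $p\in S$ put
\[
A(p)=\{i\mid p_i\in\bd X_i\},\qquad B(p)=\{i\mid p_i\in X_i\}.
\]
By proper discontinuity, $A(p)\neq\emptyset$.

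\begin{definition}
A point $h\in\bY$ belongs to $\La$ if there exists $p\in S$ such that
\[
p_i\in X_i\cup\{\xi_i(h)\}\qquad\text{for every } i\in I(h).
\]
We set $\Om=\bY\setminus\La$ and $W=Y\cup\Om$.
\end{definition}

These sets are invariant. Whether $h$ lies in $\La$ depends only on $I(h)$ and on the centers of $h$. For $p\in S$, let $p^*$ be the point obtained from $p$ by replacing $p_i$ with $o_i$ for all $i\in B(p)$.

\begin{lemma}\label{star}
For $p\in S$ there are distinct $\gamma_k\in\Gamma$ such that $\gamma_ko_i\to p_i$ for $i\in A(p)$ and $\rho_i(\gamma_k)\to\mathrm{Id}$ for $i\in B(p)$. In particular $p^*\in S$.
\end{lemma}

\begin{proof}
Let $\alpha_ko\to p$. By the Arzel\`a--Ascoli theorem we may assume that $\rho_i(\alpha_k)$ converges to an isometry $g_i$ for each $i\in B(p)$. Fix $l$ and let $k\to\infty$. Then $\alpha_k\alpha_l^{-1}o_i\to p_i$ for $i\in A(p)$ by \ref{H1}, and $\rho_i(\alpha_k\alpha_l^{-1})\to g_i\rho_i(\alpha_l)^{-1}$ for $i\in B(p)$. The last isometry tends to the identity as $l\to\infty$, so a diagonal sequence has the required limits. Its terms can be taken distinct because $A(p)\ne\emptyset$.
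\end{proof}

\begin{proposition}\label{proper}
The set $W$ is open in $\cY$. For every compact $K\subset W$ and every $C\in\R$, the set
\[
\{\gamma\in\Gamma\mid h(\gamma o)\le C\text{ for some }h\in K\}
\]
is finite. The action of $\Gamma$ on $W$ is properly discontinuous.
\end{proposition}

\begin{proof}
For the first two assertions, it suffices to find a neighborhood $U\subset W$ of each point of $W$ that has the stated finiteness property. For a point of $Y$ any bounded neighborhood will do, as $h_y(\gamma o)\ge|\gamma o|-2|y|$.

Let $h\in\Om$ and $I=I(h)$. No $p\in S$ satisfies $p_i\in\{\xi_i(h),o_i\}$ for all $i\in I$. As $S$ is compact, there are closed neighborhoods $V_i$ of $\xi_i(h)$ in $\overline X_i$ such that no $p\in S$ satisfies $p_i\in V_i\cup\{o_i\}$ for all $i\in I$. By Lemma~\ref{star},
\begin{equation}\label{avoid}
\text{no $p\in S$ satisfies $p_i\in V_i\cup X_i$ for all $i\in I$.}
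\end{equation}
By Proposition~\ref{coordinates}, the set
\[
U=\{g\in\cY\mid c_i(g)<c_i(h)+1\text{ and }\xi_i(g)\in V_i\text{ for all }i\in I\}
\]
is a neighborhood of $h$. By \eqref{avoid} it does not meet $\La$. Suppose that $g_k(\gamma_ko)\le C$, with $g_k\in U$ and distinct $\gamma_k$. We may assume $\gamma_ko\to p\in S$. For $i\in I$, the value of $b_i(g_k)$ at $\gamma_ko_i$ is at most $C+c_i(h)+1$. If $p_i\in\bd X_i$, then \ref{H4} gives $\xi_i(g_k)\to p_i$, so $p_i\in V_i$. This contradicts \eqref{avoid}.

Finally, suppose that $h$ and $\gamma h$ lie in a compact set $K\subset W$. Since $(\gamma h)(\gamma o)=-h(\gamma^{-1}o)$, one of the numbers $(\gamma h)(\gamma o)$ and $h(\gamma^{-1}o)$ is at most $0$. This leaves finitely many possibilities for $\gamma$.
\end{proof}

\begin{proposition}\label{criterion}
The action on $W$ is cocompact if and only if every $h\in\La$ is unbounded below on $\Gamma o$.
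\end{proposition}

\begin{proof}
The Dirichlet domain $D=\{h\in\cY\mid h\ge0\text{ on }\Gamma o\}$ is compact. By Proposition~\ref{proper}, the restriction of any $h\in W$ to $\Gamma o$ attains its minimum at some $\gamma o$, and then $\gamma^{-1}h\in D$. If every point of $\La$ is unbounded below on $\Gamma o$, then $D\subset W$, and the action is cocompact.

Conversely, let $W=\Gamma K$ with $K$ compact, and suppose that some $h\in\La$ is bounded below on $\Gamma o$. Consider the path \eqref{path}, with $c_i=0$ and $\sigma_i$ a ray to $\xi_i(h)$ for $i\in I(h)$, and $c_i=\infty$ otherwise. Its limit $h'$ has the same index set and centers as $h$, so $h'\in\La$. By \ref{H5}, $h(y(t))+t$ is bounded. Hence there is $C$ such that
\[
d(y(t),\gamma o)\ge h(\gamma o)-h(y(t))\ge t-C\qquad\text{for all $\gamma$ and $t$.}
\]
Write $y(t)=\gamma_tw_t$ with $w_t\in K\cap Y$. Then
\[
h_{w_t}(\gamma_t^{-1}o)=d(y(t),o)-d(y(t),\gamma_to)\le C.
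\]
By Proposition~\ref{proper}, the $\gamma_t$ range over a finite set. So $y(t)$ stays in a compact subset of $W$, and $h'\in W$, a contradiction.
\end{proof}

\subsection{The largest domain}\label{largest}

In this subsection the factors are $\CAT(-1)$. We start with the symmetry mentioned in the introduction.

\begin{lemma}\label{symmetry}
Let $f$ be an isometry of a proper $\CAT(-1)$ space $X$, and let $\eta\in\bd X$ with $f\eta\neq\eta$. If $x_k\in X$ converges to $\eta$, then
\[
\beta_\eta(fx_k)-\beta_\eta(f^{-1}x_k)\to0.
\]
\end{lemma}

\begin{proof}
For $x,y\in X$ put
\[
F(x,y)=d(fx,y)-|x|-|y|=b_x(f^{-1}o)-2(fx|y).
\]
As $(x,y)\to(\eta,\eta)$, this converges to the finite number $\lambda=\beta_\eta(f^{-1}o)-2(f\eta|\eta)$. On the other hand,
\[
\lim_{y\to\eta}F(x,y)=\beta_\eta(fx)-|x|,\qquad \lim_{x\to\eta}F(x,y)=\beta_\eta(f^{-1}y)-|y|.
\]
So $\beta_\eta(fx_k)-|x_k|$ and $\beta_\eta(f^{-1}x_k)-|x_k|$ both converge to $\lambda$.
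\end{proof}

\begin{theorem}\label{nonwandering}
If the $X_i$ are $\CAT(-1)$ and $\Gamma$ has no finite orbit in any $\bd X_i$, then no point of $\La$ is wandering for the action on $\bY$.
\end{theorem}

\begin{proof}
Let $h\in\La$, with $p\in S$ as in the definition. Put $\xi_i=\xi_i(h)$ for $i\in I(h)$, and for the other indices choose $\xi_i\in\bd X_i$ so that $p_i\in X_i\cup\{\xi_i\}$. The regular points $[\xi,t]$ converge to $h$ when $t_i=-c_i(h)$ for $i\in I(h)$ and the other $t_i$ tend to $-\infty$. The wandering set is open, so it is enough to treat the case $h=[\xi,t]$. Write $A=A(p)$ and $B=B(p)$, so that $p_i=\xi_i$ for $i\in A$. We apply Lemma~\ref{neumann} to the action on the disjoint union of the $\bd X_i$.

\smallskip
{\bf Step 1.} \emph{There are $\gamma_k\in\Gamma$ such that $\rho_i(\gamma_k)\to\mathrm{Id}$ for $i\in B$, while $\gamma_ko_i\to\xi_i$ and $\gamma_k^{-1}o_i\to\eta_i\neq\xi_i$ for $i\in A$.}

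Let $\alpha_k$ be the sequence given by Lemma~\ref{star}. We may assume that $\alpha_k^{-1}o_i\to\zeta_i\in\bd X_i$ for $i\in A$. Choose $v\in\Gamma$ with $v\{\xi_i,\zeta_i\}\cap\{\xi_i,\zeta_i\}=\emptyset$ for all $i\in A$, and set $\gamma_k=\alpha_kv\alpha_kv^{-1}$. Then $\rho_i(\gamma_k)\to\mathrm{Id}$ for $i\in B$. Let $i\in A$. Since $v\xi_i\neq\zeta_i$, property \ref{H2} gives $\gamma_ko_i\to\xi_i$ and $\gamma_k^{-1}o_i\to v\zeta_i$. Take $\eta_i=v\zeta_i$.

\smallskip
{\bf Step 2.} \emph{There are $f\in\Gamma$ with $\rho_i(f)$ arbitrarily close to the identity for all $i\in B$, and with $\eta_i$, $f\eta_i$, $f^{-1}\eta_i$ pairwise distinct for all $i\in A$.}

Choose $u\in\Gamma$ with $u\{\xi_i,\eta_i\}\cap\{\xi_i,\eta_i\}=\emptyset$ for all $i\in A$, and set $f_l=u\gamma_lu^{-1}$. Then $\rho_i(f_l)\to\mathrm{Id}$ for $i\in B$. For $i\in A$, property \ref{H2} gives $f_l\eta_i\to u\xi_i$ and $f_l^{-1}\eta_i\to u\eta_i$. The points $\eta_i$, $u\xi_i$, $u\eta_i$ are distinct, so we can take $f=f_l$ for any large $l$.

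\smallskip
{\bf Step 3.} \emph{The point $h$ is not wandering.}

Let $U$ be an open neighborhood of $h$ in $\bY$, and let $f$ be as in Step~2. Put $\theta_i=\eta_i$ for $i\in A$ and $\theta_i=\xi_i$ for $i\in B$. Set
\[
x^k=\gamma_k^{-1}o,\qquad z_k=[\theta,\;t-\beta_\theta(f^{-1}x^k)].
\]
By \eqref{action},
\begin{align*}
\gamma_kfz_k&=[\gamma_kf\theta,\;t],\\
\gamma_kf^{-1}z_k&=[\gamma_kf^{-1}\theta,\;t+\beta_\theta(fx^k)-\beta_\theta(f^{-1}x^k)].
\end{align*}
As $k\to\infty$, these points converge to $[\xi^+,t]$ and $[\xi^-,t+\varepsilon]$ respectively, where:
\begin{itemize}
\item for $i\in A$, $\xi_i^\pm=\xi_i$ by \ref{H2}, and $\varepsilon_i=0$ by Lemma~\ref{symmetry};
\item for $i\in B$, $\xi_i^\pm=f^{\pm1}\xi_i$ and $\varepsilon_i=\beta_{\xi_i}(fo_i)-\beta_{\xi_i}(f^{-1}o_i)$.
\end{itemize}
We fix $f$ so close to the identity on the factors in $B$ that both limits lie in $U$. Then $\delta_k=\gamma_kf^2\gamma_k^{-1}$ satisfies $\delta_kU\cap U\neq\emptyset$ for all large $k$, because it maps $\gamma_kf^{-1}z_k$ to $\gamma_kfz_k$.

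It remains to see that the $\delta_k$ take infinitely many values. Let $i\in A$. We have $x^k_i\to\eta_i$ and $f^2x^k_i\to f^2\eta_i\neq\eta_i$. By \ref{H1}, $|\delta_ko_i|=d(f^2x^k_i,x^k_i)\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a), (b) and (d)]
Statement (a) is Proposition~\ref{proper}, and (b) follows from Theorem~\ref{nonwandering}. Suppose that $\Omega$ compactifies the action, and write $Y\cup\Omega=\Gamma K$ with $K$ compact. By (b), $K\subset W$. The translates of $K$ form a locally finite family in $W$, so $\Gamma K$ is closed in $W$. It contains the dense subset $Y$, hence $\Omega=\Om$.
\end{proof}

\subsection{Quasi-convex representations}\label{quasiconvex}

\begin{proof}[Proof of Theorem~\ref{qc}]
A sequence of distinct elements of $\Gamma$ has a subsequence that converges in $\bd\Gamma$. Therefore
\[
S=\{(\iota_1(\zeta),\dots,\iota_n(\zeta))\mid\zeta\in\bd\Gamma\},
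\]
which gives the description of $\La$. Let $h\in\La$, with $\xi_i(h)=\iota_i(\zeta)$ for $i\in I(h)$. Let $\gamma_k$ run along a geodesic ray to $\zeta$ in a Cayley graph of $\Gamma$. Each sequence $\gamma_ko_i$ is a quasi-geodesic ray to $\iota_i(\zeta)$, so $h(\gamma_ko)\to-\infty$ by \ref{H5}. Now (a) follows from Propositions~\ref{proper} and~\ref{criterion}.

Assume that the factors are $\CAT(-1)$. The set $\Delta=\{c\in[0,\infty]^n\mid\min_ic_i=0\}$ is homeomorphic to an $(n-1)$-simplex. The map $(\zeta,c)\mapsto\max_i(\beta_{\iota_i(\zeta)}-c_i)$ is a continuous bijection from the compact space $\bd\Gamma\times\Delta$ onto $\La$, hence a homeomorphism.

If $\Gamma$ is not virtually cyclic, it has no finite orbit in $\bd\Gamma$. It has none in $\bd X_i\setminus\iota_i(\bd\Gamma)$ either, as the action there is properly discontinuous by the case $n=1$ of (a). So Theorem~\ref{nonwandering} applies.

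If $\Gamma$ is virtually cyclic, let $g\in\Gamma$ have infinite order, so that $\bd\Gamma$ consists of its fixed points $g^\pm$. Suppose that $g$ has the same translation length $\tau$ in all factors. Then $\beta_{\iota_i(g^\pm)}(g^{-1}z)=\beta_{\iota_i(g^\pm)}(z)\pm\tau$ for all $i$. Thus $g$ fixes $\La$ pointwise, and again no point of $\La$ is wandering.
\end{proof}

\section{Cocompact domains}

In this section we prove Theorem~\ref{main}(c) and Theorem~\ref{hyp}. The factors are only assumed to be hyperbolic. In the next three lemmas we assume that \emph{the action on $W$ is cocompact}. By Proposition~\ref{criterion}, no point of $\La$ is then bounded below on $\Gamma o$.

\begin{lemma}\label{orbitqc}
If $\Gamma$ acts properly discontinuously on $X_i$, then $\rho_i$ is quasi-convex.
\end{lemma}

\begin{proof}
Otherwise there are points $x_k$ on geodesic segments $[\alpha_ko_i,\alpha_k'o_i]$, with $\alpha_k,\alpha'_k\in\Gamma$, such that $d(x_k,\Gamma o_i)\to\infty$. After translating by elements of $\Gamma$ we may assume that $|x_k|=d(x_k,\Gamma o_i)$. A subsequence of $b_{x_k}$ converges to a horofunction $b$, and $b\ge0$ on $\Gamma o_i$. The function $h(z)=b(z_i)$ belongs to $\bY$, as it is the limit of the points with $i$-th coordinate $x_k$ and other coordinates $o_j$. Since $x_k$ lies on the segment,
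\[
(x_k|\alpha_ko_i)+(x_k|\alpha'_ko_i)=|x_k|+(\alpha_ko_i|\alpha_k'o_i)\to\infty.
\]
By \ref{H1}, a subsequence of $\alpha_ko_i$ or of $\alpha_k'o_i$ converges to $e(b)$. So $p_i=e(b)$ for some $p\in S$, and $h\in\La$. But $h\geq0$ on $\Gamma o$, a contradiction.
\end{proof}

Let $E$ be the set of indices $i$ such that $\Gamma$ has a finite orbit in $\bd X_i$.

\begin{lemma}\label{lattice}
If some $p\in S$ satisfies $B(p)\neq\emptyset$ and $E\subset B(p)$, then $\Gamma$ acts cocompactly on $Y$.
\end{lemma}

\begin{proof}
Write $A=A(p)$ and $B=B(p)$. We claim that
\[
Y_B=\{y\in Y\mid y_i=o_i\text{ for all }i\in A\}
\]
lies in a bounded neighborhood of $\Gamma o$. If not, take $y^k\in Y_B$ with $d(y^k,\Gamma o)\to\infty$, and $\alpha_k\in\Gamma$ with $|\alpha_ky^k|=d(y^k,\Gamma o)$. We may assume that $\alpha_ky^k\to h\in\bY$, and then $h\ge0$ on $\Gamma o$.

Let $J=A\cap I(h)$. For $i\in J$, the $i$-th coordinate of $\alpha_ky^k$ is $\alpha_ko_i$, so $\alpha_ko_i\to\xi_i(h)$. We may also assume that $\alpha_k^{-1}o_i\to\eta_i\in\bd X_i$ for $i\in J$. As $J\cap E=\emptyset$, Lemma~\ref{neumann} provides $u\in\Gamma$ with $up_i\neq\eta_i$ for all $i\in J$. By Lemma~\ref{star} the points $(\alpha_kup)^*$ belong to $S$, so they accumulate at some $q\in S$. We have $q_i=o_i$ for $i\in B$, and $q_i=\xi_i(h)$ for $i\in J$ by \ref{H2}. Hence $h\in\La$. This contradiction proves the claim.

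Now fix $j\in B$ and let $\xi\in\bd X_j$ be arbitrary. Consider the points of $Y_B$ whose $j$-th coordinate moves along a ray to $\xi$ and whose other coordinates are the base points. By the claim they stay at bounded distance from $\Gamma o$. So there is $q\in S$ with $q_j=\xi$ and $q_i\in X_i$ for all $i\neq j$. Since $\xi$ is arbitrary, every point of $\bY$ satisfies the definition of $\La$. Thus $W=Y$.
\end{proof}

The next lemma is only needed for Theorem~\ref{hyp}.

\begin{lemma}\label{elementary}
If $E\neq\emptyset$ and $\Gamma$ is not virtually abelian, then $E\subset B(p)$ for some $p\in S$.
\end{lemma}

\begin{proof}
The group $\Gamma$ is finitely generated, since it acts properly discontinuously and cocompactly on the connected, locally compact space $W$. Let $\Gamma_0$ be a subgroup of finite index that fixes a point $\omega_i\in\bd X_i$ for each $i\in E$. The set $N$ of commutators of pairs of elements of $\Gamma_0$ is infinite. Otherwise each element of a finite generating set of $\Gamma_0$ would have finitely many conjugates, and the center would have finite index.

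For $i\in E$, let $b_i$ be the Busemann function of a ray from $o_i$ to $\omega_i$, and put $\chi_i(\gamma)=b_i(\gamma o_i)$. For $\gamma\in\Gamma_0$, the horofunctions $b_i$ and $\gamma^{-1}b_i$ have the same center. By \ref{H5} there is $C$ such that
\begin{equation}\label{qm}
|\chi_i(\gamma\gamma')-\chi_i(\gamma)-\chi_i(\gamma')|\le C\qquad\text{for all }\gamma,\gamma'\in\Gamma_0,\ i\in E.
\end{equation}
In particular $\chi_i$ is bounded on $N$. Let $q\in S$ be the limit of $u_ko$ for a sequence of distinct $u_k\in N$. By \ref{H4}, $q_i\in X_i\cup\{\omega_i\}$ for all $i\in E$. So the point $\max_{i\in E}b_i$ of $\bY$ lies in $\La$. It is therefore unbounded below on $\Gamma o$, and hence on $\Gamma_0o$.

Choose $\gamma\in\Gamma_0$ with $\chi_i(\gamma)\le-C-1$ for all $i\in E$. By \eqref{qm},
\begin{equation}\label{drift}
\chi_i(\gamma^m)\le-m\quad\text{and}\quad\chi_i(\gamma^{-m})\ge m-C\qquad\text{for } m\ge0.
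\end{equation}
Since $|\chi_i(\gamma^m)|\le|\gamma^mo_i|$, the map $m\mapsto\gamma^mo_i$ is a quasi-geodesic line. By \ref{H4} its forward endpoint is $\omega_i$.

Let $u\in\Gamma_0$ and $i\in E$. By \ref{H3}, for $m\ge0$ the point $u\gamma^mo_i$ is at bounded distance from some $\gamma^{m'}o_i$. Comparing the values of $b_i$ at these points and using \eqref{qm}, we find that $\chi_i(\gamma^{m-m'})$ is bounded. By \eqref{drift}, so is $m-m'$. It follows that the sequence $\gamma^{-m}u\gamma^mo_i$, $m\ge0$, is bounded. If for some $u$ the conjugates $\gamma^{-m}u\gamma^m$, $m\geq0$, take infinitely many values, they yield the required point $p$.

Otherwise each $u\in\Gamma_0$ commutes with a positive power of $\gamma$, so it fixes both endpoints of the line $m\mapsto\gamma^mo_i$. By \ref{H3}, $uo_i$ is then at uniformly bounded distance from some $\gamma^mo_i$. For $u\in N$, the bound on $\chi_i(u)$ and \eqref{drift} give a uniform bound on $|m|$. Thus $No_i$ is bounded for all $i\in E$, and we can take $p=q$.
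\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c) and Theorem~\ref{hyp}]
The action on $W$ is properly discontinuous by Proposition~\ref{proper}. If $\Gamma$ acts cocompactly on $Y$, every point of $\bY$ is unbounded below on $\Gamma o$, and the action on $W$ is cocompact by Proposition~\ref{criterion}. If all the $\rho_i$ are quasi-convex, it is cocompact by Theorem~\ref{qc}(a). (Under either set of hypotheses, $\Gamma$ is infinite.)

Conversely, assume that the action on $W$ is cocompact. If $E\neq\emptyset$, we are in the setting of Theorem~\ref{hyp}, and Lemmas~\ref{elementary} and~\ref{lattice} show that $\Gamma$ acts cocompactly on $Y$. Suppose that $E=\emptyset$. If the action on some factor is not properly discontinuous, there is $p\in S$ with $B(p)\ne\emptyset$, and Lemma~\ref{lattice} gives the same conclusion. Otherwise every $\rho_i$ is quasi-convex, by Lemma~\ref{orbitqc}.
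\end{proof}

\section{Examples}\label{examples}

We first illustrate the theorems with surface groups. The remaining examples show the role of the hypotheses.

\subsection{Surface groups}

Let $\Gamma$ be the fundamental group of a closed hyperbolic surface, and let $\rho_1,\dots,\rho_n$ be Fuchsian representations. The max boundary of $(\mathbb H^2)^n$ is a sphere $S^{2n-1}$, and $\La$ is the product of a circle and an $(n-1)$-simplex. Its complement is the only open set that compactifies the action. For $n=2$ this complement is $(S^1\times S^1\setminus G)\times\R$, where $G$ is the graph of $\iota_2\circ\iota_1^{-1}$.

Now keep $\rho_1$, and let $\rho_2$ be a discrete faithful representation in $\Isom(\mathbb H^3)$ that has a parabolic element or a degenerate end. The product action on $\mathbb H^2\times\mathbb H^3$ is not cocompact, and $\rho_2$ is not quasi-convex. By Theorem~\ref{main}, no open subset of the max boundary compactifies it.

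\subsection{Actions with finite orbits at infinity}

Let $\Z$ act on $\R\times\R$ by the translation $(2,1)$. Both representations are quasi-convex. The regular points centered at $(+\infty,+\infty)$ form an open subset of $\bY$ contained in $\La$. By \eqref{action}, the generator acts on it by adding $1$ to $t_1-t_2$, so the action there is properly discontinuous. Hence Theorem~\ref{main}(b) fails, and the last assertion of Theorem~\ref{qc} needs its hypothesis.

Next let $\Gamma=\{v\in\Z^3\mid v_1+v_2+v_3=0\}$ act by translations on the product of three lines. The action is not cocompact, and it is not properly discontinuous on any factor. The centers of a point $h\in\bY$ are given by signs $\epsilon_i$, $i\in I(h)$. A regular point with three equal signs does not lie in $\La$. For any other $h$ there is $v\in\Gamma$ with $\epsilon_iv_i>0$ for all $i\in I(h)$, so $h$ is unbounded below on the orbit. By Proposition~\ref{criterion}, $\Om$ compactifies the action. Hence Theorem~\ref{main}(c) fails, and virtually abelian groups cannot be allowed in Theorem~\ref{hyp}.

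Finally, let $\Gamma'$ be a Schottky group acting on $X=\mathbb H^2$, with base point $o'$ and domain of discontinuity $\Omega'\subset\bd X$. Let $\Gamma=\Z\times\Gamma'$ act on $Y=\R\times X$. The subgroup $\Z$ shows that $\Om$ is empty. Let $\Omega$ be the open set of regular points centered in $\{+\infty\}\times\Omega'$. A sequence $(s_k,x_k)$ converges to $[(+\infty,\eta),t]$ if and only if $x_k\to\eta$ and $s_k-|x_k|\to t_1-t_2$. The function
\[
x\mapsto d(x,\Gamma'o')-|x|=\min_{\gamma\in\Gamma'}b_x(\gamma o')
\]
extends continuously to $X\cup\Omega'$, by Proposition~\ref{proper} with $n=1$. Therefore $(s,x)\mapsto(s-d(x,\Gamma'o'),x)$ extends to an equivariant homeomorphism from $Y\cup\Omega$ to $\R\times(X\cup\Omega')$. So $\Omega$ compactifies the action, and Theorem~\ref{main}(d) fails.

\subsection{Trees with strips}

Let $\Gamma$ be a free group of rank two and $a$ one of its basis elements. Let $T$ be the Cayley tree and $L\subset T$ the axis of $a$, with endpoints $a^\pm$. To each translate $L'$ of $L$ glue a strip $L'\times[0,1]$, with the $\ell^1$ metric, along $L'\times\{0\}$. Call the resulting hyperbolic space $X_1$, and let $X_2$ be $T$ with all lengths halved. Both actions are properly discontinuous and cocompact. Take as base points the vertex $1\in L$, and let $w$ be the point $(1,1)$ of $L\times[0,1]$.

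Every $x\in X_1$ outside $L\times[0,1]$ satisfies $b_x(w)=1$. So a horofunction $b$ with $b(w)<1$ is a limit of points of this strip. Let $V$ be the open set of such horofunctions that are not centered at $a^-$. It contains the Busemann function of the ray in $L\times\{1\}$ from $w$ to $a^+$. Every $b\in V$ is centered at $a^+$ and satisfies $b(a^{-m}o_1)=m$. The open set
\[
U=\{h\in\bY\mid I(h)=\{1,2\},\ b_1(h)\in V,\ |c_1(h)-c_2(h)|<1\}
\]
meets $\La$, because it contains points with both centers at $a^+$.

If $h$ and $\gamma h$ lie in $U$, then $\gamma$ fixes $a^+$, so $\gamma=a^m$. Since $|a^{-m}o_2|=|m|/2$, this element changes $c_1-c_2$ by at least $|m|/2$. Hence $|m|<4$. It follows that $\Gamma$ acts properly discontinuously on the open set $\Gamma U$, which is not contained in $\Om$. Thus Theorem~\ref{main}(b) does not extend to hyperbolic spaces.

\end{document}
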